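\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lo}{\underline{\zeta}}
\newcommand{\up}{\overline{\zeta}}

\title{Complete convergence of the contact process with two types of particles and priority for arbitrary rates and ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two contact processes compete for the sites of $\Z$. Type $1$ can displace type $2$ in $(-\infty,0]$, and type $2$ can displace type $1$ in $[1,\infty)$. Pent\'on Machado proved a complete convergence theorem for this model when the two types have identical parameters. We prove it for arbitrary birth rates, death rates and finite ranges. In particular, whenever both types are supercritical there are exactly four extremal invariant measures. The result covers parameters for which one type spreads throughout the region of the other, so that there is no interface between them. In dimension $d\geq2$ we obtain the same conclusion for small death rates.
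\end{abstract}

\section{Introduction}
This paper determines the long-time behavior of a model of two competing species, each of which is dominant in one half of the space.

In the \emph{classic contact process} on $\Z^d$ \cite{Harris}, a particle dies at rate $\delta$ and sends offspring at rate $\lambda$ to each other site within distance $R$. We call the process \emph{supercritical} if it survives from a single particle with positive probability. This happens exactly when $\lambda/\delta$ exceeds a critical value \cite{BG,BGray}, and there is then a non-trivial upper invariant measure.

The \emph{contact process with two types of particles and priority} takes values in $\{0,1,2\}^{\Z^d}$, where $0$ stands for an empty site. Type $i$ has a birth rate $\lambda_i>0$, a death rate $\delta_i>0$, an integer range $R_i\geq1$ and a region of priority $H_i$, where
\[
H_1=\{x:x_1\leq0\},\qquad H_2=\{x:x_1\geq1\}.
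\]
Let $n_i(x,\zeta)$ be the number of sites $y$ with $\zeta(y)=i$ and $0<\|x-y\|\leq R_i$. For $\{i,j\}=\{1,2\}$, the flip rates at $x$ are
\[
c(x,\zeta,i\to0)=\delta_i,\qquad c(x,\zeta,0\to i)=\lambda_in_i(x,\zeta),\qquad
c(x,\zeta,j\to i)=\lambda_in_i(x,\zeta)\mathbf 1_{\{x\in H_i\}}.
\]
If type $i$ is supercritical, we write $\mu_i$ for its upper invariant measure in the absence of the other type.

The model was introduced by Pent\'on Machado \cite{PM1} in the case
\begin{equation}\label{equal}
d=1,\qquad \lambda_1=\lambda_2,\qquad \delta_1=\delta_2,\qquad R_1=R_2 .
\end{equation}
For supercritical parameters satisfying \eqref{equal}, the paper \cite{PM2} constructs an invariant measure $\nu$ with both types. It also proves that the process converges, from any initial configuration, to a mixture of $\delta_\emptyset$, $\mu_1$, $\mu_2$ and $\nu$. The proof rests on two facts. The occupied sites form a single contact process, to which the renormalization of \cite{MS} applies. Moreover, as in \cite{AMPV}, the interface between the types is tight.

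Both facts can fail when the parameters differ. Inside $H_2$ the model is the Grass-Bushes-Trees process with type $1$ as the bushes, and bushes may survive among trees \cite{DS}. Accordingly, type $1$ may have a density bounded away from zero on all of $\Z$ (Proposition \ref{nontight}). For the Grass-Bushes-Trees process, complete convergence was proved in \cite{DM} under a condition that guarantees coexistence. See \cite{Ma} for a related two-level model.

We prove the two theorems of \cite{PM2} in dimension one for all values of the six parameters. For $d\geq2$ we prove them when the death rates are small. We do not settle the remaining parameters in $d\geq 2$.

The proof never has to decide whether bushes survive. There is a lowest and a highest equilibrium in which each type is established in its own region. We show that moving the boundary between the regions by $K$ sites reverses their order, up to an error that is exponentially small in $K$. Translation invariance then implies that they differ at $o(\log X)$ sites of $[-X,X]$ on average, and so few discrepancies cannot persist. Comparing a monotone system with its translate is a classical device, used for instance in Durrett's study of the edge speed \cite{D80}.

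Section \ref{prelim} contains the construction of the process and the statements. Section \ref{perc} proves the main estimate, which concerns oriented percolation through the vacant sites of a contact process. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{conv}, \ref{sec2} and \ref{sec3}.

\section{Preliminaries and statements of the main results}\label{prelim}
\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean norm and $|\cdot|$ for absolute value or cardinality. Spatial intervals consist of integers. The positive constants $c,C$ depend only on the parameters of the model and may change from line to line.

\medskip\noindent\textbf{The classic contact process.}
Let $\mathcal H^1$ and $\mathcal H^2$ be independent Harris constructions on $\Z^d\times\mathbb R$. Thus $\mathcal H^i$ consists of independent Poisson processes: \emph{$i$-deaths} at rate $\delta_i$ at each site, and \emph{$i$-arrows} at rate $\lambda_i$ from $x$ to $y$ whenever $0<\|x-y\|\le R_i$. Let $\F_t$ be generated by all marks up to time $t$. Reversing time and all arrows preserves the law of the marks.

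An \emph{$i$-path} moves forward in time, jumps only along $i$-arrows and avoids $i$-deaths. An \emph{influence path} may use arrows of both types and ignores deaths. Comparison with a branching random walk gives an integer $v\geq1$ such that, for $r\geq0$,
\begin{equation}\label{speed}
\pr\big(\text{some influence path $\gamma$ from $(0,0)$ has }\|\gamma(t)\|>r+vt\text{ for some }t\geq0\big)\leq Ce^{-cr}.
\end{equation}
These constants do not depend on the death rates.

A finite set $A$ is \emph{cleared} during a time interval if each of its sites receives deaths of both types and no arrow starts or ends in $A$. There is $q\in(0,1)$ such that, for an interval of length one, this has probability at least $q^{|A|}$.

An event is \emph{increasing} if it is preserved by adding $1$-arrows or $2$-deaths and by removing $1$-deaths or $2$-arrows. Increasing events are positively correlated, by the Harris--FKG inequality.

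We now collect standard facts about a single type $i$. Let $H$ be a half-space $\{x_1\le a\}$ or $\{x_1\geq a\}$. Let $\xi^{A,H}_t$ be the set of sites reached at time $t$ from $A\times\{0\}$ by $i$-paths inside $H$. Let $T^{x,H}$ be the extinction time of $\xi^{x,H}_t$, and let $T^x$ be the extinction time without the restriction to $H$.

\begin{lemma}\label{classic}
Suppose that type $i$ is supercritical. There is $\theta>0$ such that the following hold for all $x,y\in H$.
\begin{itemize}
\item[(a)] $\pr(T^{x,H}=\infty)\geq\theta$.
\item[(b)] $\pr(t<T^{x,H}<\infty)\leq Ce^{-ct}$ and $\pr(t<T^x<\infty)\le Ce^{-ct}$. The same constants work for all smaller death rates.
\item[(c)] $\pr(T^{x,H}<\infty=T^x)\leq Ce^{-c\operatorname{dist}(x,H^c)}$.
\item[(d)] Almost surely on $\{T^{x,H}=\infty\}$, we have $y\in\xi^{x,H}_t$ for arbitrarily large $t$. Moreover,
\[
\lim_{t\to\infty}\pr\big(T^{x,H}=\infty;\ y\in\xi^{H,H}_t\setminus\xi^{x,H}_t\big)=0 .
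\]
\end{itemize}
\end{lemma}
\begin{proof}
We use the block construction of \cite{BG} in the form of \cite[Proposition I.2.22]{Liggett}; see \cite{BGray} for finite range. For each $\epsilon>0$ there are $n<\ell$ and $b$ with the following property. Given $(z,s)\in[-\ell,\ell]^d\times[0,b]$, with probability at least $1-\epsilon$ there is
\[
(z',s')\in[\ell,3\ell]\times[-\ell,\ell]^{d-1}\times[5b,6b]
\]
such that all of $(z'+[-n,n]^d)\times\{s'\}$ is reached from $(z+[-n,n]^d)\times\{s\}$ by paths inside $[-5\ell,5\ell]^d$.

Iterate this event and its mirror image. The process in $H$, started from a cube at distance at least $6\ell$ from $H^c$, then dominates a finitely dependent oriented percolation on $\{(j,k):j,k\geq0,\ j+k\text{ even}\}$. Here $j$ increases towards the interior of $H$. For small $\epsilon$, the contour estimates of \cite{D84} (with \cite{LSS}) show that the lifetime of this percolation, when finite, has an exponential tail. They also show that each site $(0,2k)$ is reached with probability at least $1-\epsilon'$, where $\epsilon'\to0$ as $\epsilon\to0$.

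Any particle in $H$ fills such a cube in unit time with probability bounded below. Pick a particle, try to fill a cube and to percolate from it, and start again after each failure as long as the process is alive. The number of failures has a geometric tail, and their durations have exponential tails. This proves (a) and the first bound in (b). For a smaller death rate, run the same trials with extra death marks. Letting $\operatorname{dist}(x,H^c)\to\infty$ gives the second bound in (b). Item (c) follows from (b) and \eqref{speed}, applied at time $\operatorname{dist}(x,H^c)/(3v)$.

From any particle, with probability bounded below, the process visits a bounded set at arbitrarily large times, and hence does so for every site of $H$. L\'evy's zero-one law gives the first assertion of (d). The percolation estimate also gives
\[
\lim_{N\to\infty}\liminf_{t\to\infty}\pr(\xi^{B_N,H}_t\cap B_N\neq\emptyset)=1,\qquad B_N=H\cap[-N,N]^d.
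\]
These two properties imply complete convergence on $H$ \cite[Theorem I.1.12]{Liggett}. Thus $\pr(y\in\xi_t^{x,H})\to\pr(T^{x,H}=\infty)\pi(y)$, where $\pi(y)=\lim_t\pr(y\in\xi^{H,H}_t)$. On the other hand, the Markov property gives
\[
\limsup_{t\to\infty}\pr(T^{x,H}>s;\ y\in\xi^{H,H}_t)\le\pr(T^{x,H}>s)\pi(y).
\]
Subtracting and letting $s\to\infty$ completes the proof.
\end{proof}

\noindent\textbf{The two-type contact process.}
We will need to move the boundary, so for $a\in\Z$ we put $H_1^a=\{x_1\leq a\}$ and $H^a_2=\{x_1>a\}$. The superscript is omitted when $a=0$. An $i$-death removes a particle of type $i$. An $i$-arrow from a particle of type $i$ to $x$ makes $x$ of type $i$, provided that $x$ is empty or $x\in H^a_i$. Let $\Phi^a_{s,t}(\zeta)$ be the configuration at time $t$ obtained from $\zeta$ at time $s$. Its value at $x$ depends on $\zeta$ only through the finitely many sites from which an influence path leads to $(x,t)$.

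The following properties are immediate from these rules.
\begin{itemize}
\item[(P1)] A particle of type $i$ is joined to the initial time by an $i$-path along which the type is $i$.
\item[(P2)] An $i$-path that starts at a particle of type $i$ carries type $i$ as long as it does not meet the other type outside $H_i^a$.
\item[(P3)] If two trajectories with the same boundary differ at $(x,t)$, then they differ along an influence path from the initial time to $(x,t)$.
\end{itemize}
Order the states by $2\prec0\prec1$, and order configurations coordinatewise. Inspection of the four kinds of marks shows that
\begin{equation}\label{mono}
\zeta\preceq\zeta'\text{ and }a\leq a'\quad\text{imply}\quad\Phi^a_{s,t}(\zeta)\preceq\Phi^{a'}_{s,t}(\zeta').
\end{equation}

The process of the introduction is $\zeta_t=\Phi_{0,t}(\zeta_0)$. We denote it by $\zeta_t^{\mathbf 1,\mathbf 2}$ when $\zeta_0$ equals $1$ on $H_1$ and $2$ on $H_2$. Define the random set
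\[
\cS=\{i:\text{type $i$ is supercritical and is present in $H_i$ at arbitrarily large times}\}.
\]

\begin{theorem}\label{T1}
Let $d=1$, and suppose that both types are supercritical. Then $\zeta_t^{\mathbf 1,\mathbf 2}$ converges in distribution to an invariant measure $\nu$, under which both types are almost surely present.
\end{theorem}

\begin{theorem}\label{T2}
Let $d=1$, and let $\lambda_1,\lambda_2,\delta_1,\delta_2>0$ and $R_1,R_2\geq1$ be arbitrary. For every initial configuration, $\zeta_t$ converges in distribution to
\[
\pr(\cS=\emptyset)\,\delta_\emptyset+\pr(\cS=\{1\})\,\mu_1+\pr(\cS=\{2\})\,\mu_2+\pr(\cS=\{1,2\})\,\nu,
\]
where terms involving a type that is not supercritical are omitted. In particular, if both types are supercritical, the extremal invariant measures are exactly $\delta_\emptyset,\mu_1,\mu_2$ and $\nu$.
\end{theorem}

\begin{theorem}\label{T3}
Let $d\geq2$, and fix $\lambda_1,\lambda_2,R_1,R_2$. There is $\delta_*>0$ such that the conclusions of Theorems \ref{T1} and \ref{T2} hold whenever $\delta_1,\delta_2\leq\delta_*$.
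\end{theorem}

\section{Oriented percolation through the vacant sites of a contact process}\label{perc}
In this section $d=1$ and both types are supercritical. The results will be applied to the time-reversed Harris constructions. Almost surely, the events below do not depend on whether paths are taken to be left- or right-continuous.

The \emph{$2$-cluster} of a space-time point is the set of points reached from it by $2$-paths. A point is \emph{open} if its $2$-cluster dies out, and \emph{$t$-open} if the cluster has died out by time $t$. After time reversal, the open points are the vacant points of the stationary contact process of type $2$. A $1$-path is \emph{free} if all its points are open.

For integers $m\leq n$, write $(x,m)\Rightarrow(y,n)$ if some $1$-path from $(x,m)$ to $(y,n)$ is free on $[m,n)$. For $t\geq n$, write $(x,m)\Rightarrow_t(y,n)$ if the same holds with $t$-open in place of open. Both events are increasing and depend only on marks after time $m$. The second one belongs to $\F_t$. Put
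\[
\cC_n=\{y:(0,0)\Rightarrow(y,n)\},\qquad p(y,n)=\pr(y\in\cC_n),\qquad f(n)=\pr(\cC_n\neq\emptyset),
\]
and let $f(\infty)=\lim_nf(n)$.

\begin{proposition}\label{key}
For $x\in\Z$ and an integer $K\geq1$, let $B_{x,K}$ be the event that both of the following hold:
\begin{itemize}
\item[(i)] there is an infinite $1$-path from $(x,0)$, no point of which starts an infinite $2$-path inside $(-K,\infty)$;
\item[(ii)] no point $(y,n)$ with $(x,0)\Rightarrow(y,n)$ starts an infinite $1$-path inside $(-\infty,K]$.
\end{itemize}
Then $\pr(B_{x,K})\leq Ce^{-cK}$, uniformly in $x$.
\end{proposition}

We first measure how far ahead one must look to see that a path is free. For an integer $m$, let $G(y,m)$ be the set of points on $1$-paths from $(y,m)$ up to time $m+1$. Let $\rho(y,m)$ be the least integer $k\geq1$ such that $G(y,m)$ and the $2$-clusters of its open points lie in the box
\[
[y-k,y+k]\times[m,m+k).
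\]
Every open point of $G(y,m)$ is then $(m+\rho(y,m))$-open. We have
\begin{equation}\label{rho}
\pr(\rho(y,m)\geq k)\leq Ce^{-ck}.
\end{equation}
Indeed, let $t\geq1$ be an integer. By \eqref{speed} and Lemma \ref{classic}(b), two things hold outside an event of probability $Ce^{-ct}$. Influence paths from $(y,m)$ are within distance $t+vs$ of $y$ at every time $m+s$. Also, every open point $(w,m+1)$ with $|w-y|\le t+v$ is $(m+1+t)$-open. Since the $2$-cluster of an open point consists of open points, this gives $\rho(y,m)\le t+v(t+1)$.

For $k\geq2$, let $J_k(y,m)$ be the event that $G(y,m)$ and the $2$-clusters of its $(m+k)$-open points do not all lie in the box of size $k-1$. It depends only on the marks at times in $[m,m+k]$, and
\[
\{\rho(y,m)=k\}\subset J_k(y,m)\subset\{\rho(y,m)\geq k\}.
\]

\begin{lemma}\label{fresh}
There is an integer $r\geq2$ such that almost surely the following holds for every infinite $1$-path $\gamma$ from $(x,0)$. With $\rho_m=\rho(\gamma(m),m)$, infinitely many positive integers lie in none of the intervals $[m,m+\rho_m]$ for which $\rho_m\geq r$.
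\end{lemma}
\begin{proof}
Write $\to$ for connection by a $1$-path. By \eqref{speed} and \eqref{rho}, there is $\beta>0$ such that
\[
h_k:=\sum_y\pr\big(J_k(0,0);\,(0,0)\to(y,k)\big)\leq Ce^{-2\beta k}.
\]
Also $g:=\sum_{n\geq0}e^{-\beta n/4}\sum_y\pr((0,0)\to(y,n))$ is finite. Choose $r\geq 2$ so that
\[
h:=g\sum_{k\geq r}e^{\beta k}h_k<1.
\]

A \emph{chain} is a sequence of integer points
\[
(x,0)\to(y_1,m_1)\to(y'_1,m_1+k_1)\to\dots\to(y_j,m_j)\to(y'_j,m_j+k_j)
\]
such that $k_l\geq r$ and $J_{k_l}(y_l,m_l)$ occurs for each $l$. Give it the weight $\exp\{\beta\sum_lk_l-\beta(m_j+k_j)/4\}$. Marks in disjoint time intervals are independent, so the expected total weight of all chains is at most $\sum_jh^j<\infty$. Hence the weights are almost surely bounded.

Suppose that for some $\gamma$ the intervals in the statement cover all integers from $n_0$ on. For $n>n_0$, take a minimal subfamily covering the integers of $[n_0,n]$, ordered by left endpoints. Let $N\geq n$ be its largest right endpoint. The intervals of odd rank are pairwise disjoint, and so are those of even rank. In one of these two classes the lengths satisfy $\sum_l(k_l+1)\geq(N-n_0)/2$, and therefore $\sum_lk_l\geq(N-n_0)/3$. This class gives a chain of weight at least $\exp\{\beta(N-n_0)/3-\beta N/4\}$. The last quantity tends to infinity with $n$, which is a contradiction.
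\end{proof}

Let $W_x$ be the event that some point $(y,n)$ with $(x,0)\Rightarrow(y,n)$ starts an infinite $1$-path inside $(-\infty,0]$. This event is increasing, and $B_{x,K}\subset W_x^c$.

\begin{lemma}\label{infinite}
Almost surely, if there is an infinite free path from $(x,0)$, then $W_x$ occurs.
\end{lemma}
\begin{proof}
Given $\mathcal H^2$, the sequence $(\cC_n)$ is a Markov chain that jumps from $A$ to $\emptyset$ with probability at least $q^{|A|}$. Hence
\begin{equation}\label{grow}
|\cC_n|\to\infty\quad\text{almost surely on }\{\cC_n\neq\emptyset\text{ for all }n\}.
\end{equation}
We may assume that $f(\infty)>0$. By \eqref{grow} and reflection symmetry, $\bigcup_n\cC_n$ is unbounded to the left with probability at least $f(\infty)/2$. Start the chain at $w$ and stop it when it first meets $(-\infty,0]$. The strong Markov property of $\mathcal H^1$ given $\mathcal H^2$, together with Lemma \ref{classic}(a), yields
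\begin{equation}\label{Wlower}
\pr(W_w)\geq\theta f(\infty)/2\qquad\text{for all }w\in\Z.
\end{equation}

Let $V_n\in\F_n$ be the event that there is a $1$-path from $(x,0)$ to time $n$ with the following property: the $2$-clusters of its points before time $n$ contain, altogether, at most $r(2r+1)$ sites at time $n$.

Suppose that $\gamma$ is an infinite free path and that $n$ is one of the integers given by Lemma \ref{fresh}. The piece of $\gamma$ on $[m,m+1)$, with $m<n$, contributes a site at time $n$ only if $n-m<\rho_m<r$. In that case it contributes at most $2r+1$ sites. So $V_n$ occurs infinitely often.

On $V_n$, choose a path as in its definition, in an $\F_n$-measurable way. Let $w$ be its endpoint and let $A$ be the set of sites in question. The event that all points of $A\times\{n\}$ are open is increasing, has conditional probability at least $q^{|A|}$, and makes the path free on $[0,n)$. The FKG inequality for the marks after time $n$ and \eqref{Wlower} give
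\[
\pr(W_x\mid\F_n)\geq q^{r(2r+1)}\theta f(\infty)/2\quad\text{on }V_n.
\]
The lemma follows from L\'evy's zero-one law.
\end{proof}

The rest of the argument depends on whether the following condition holds:
\begin{equation}\label{decay}
\text{there is $\kappa>0$ such that $p(y,n)\leq e^{-\kappa|y|}$ for all $y\in\Z$ and $n\geq0$.}
\end{equation}

\begin{lemma}\label{sub}
If \eqref{decay} holds, then $\sum_{y,n}p(y,n)^{1/2}<\infty$.
\end{lemma}
\begin{proof}
The means $\E|\cC_n|$ are bounded, so \eqref{grow} and Fatou's lemma give $f(\infty)=0$.

By \eqref{speed} and \eqref{rho}, outside an event of probability $Ce^{-cn}$, every connection $(0,0)\Rightarrow(w,n)$ is also a connection $(0,0)\Rightarrow_{2n}(w,n)$. The event that a connection of the second kind exists has probability at most $f(n)$ and is independent of the marks after time $2n$. Splitting a free path according to whether it is in $[-\ell,\ell]$ at time $2n$, we get
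\[
f(3n)\leq(2\ell+1)f(n)^2+Ce^{-\kappa\ell}+Ce^{-cn}.
\]
The choice $\ell=\lceil f(n)^{-1/2}\rceil$ gives $f(3n)\leq Cf(n)^{3/2}+Ce^{-cn}$. If we choose first $b$ and then $n_0$ large enough, induction yields $f(3^jn_0)\leq\exp\{-b(4/3)^j\}$ for all $j\geq0$. Since $f$ is non-increasing, it decays faster than any power. Finally, $p(y,n)^{1/2}\leq e^{-\kappa|y|/4}f(n)^{1/4}$.
\end{proof}

If \eqref{decay} fails, each visit within distance $O(L)$ of the origin gives a chance $e^{-o(L)}$ of producing $W_x$. The next lemma uses this to bound the number of such visits. Because $W_x$ depends on the infinite future, we stop when it has become very likely. For fixed $x$ and $K$, define
\[
\sigma=\inf\{n\in\Z_+:\pr(W_x^c\mid\F_n)\leq e^{-K}\},
\]
so that
\begin{equation}\label{sigma}
\pr(W_x^c;\,\sigma<\infty)\leq e^{-K}.
\end{equation}

\begin{lemma}\label{visits}
Suppose that \eqref{decay} fails. For each $\eta\in(0,1)$ there is $C_\eta$ such that, for all $x$, all integers $L\geq K\geq1$ and all $|w|\leq4vL$,
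\[
\sum_{m\geq0}\pr\big(\sigma>m;\ (x,0)\Rightarrow_{m+L}(w,m)\big)\leq C_\eta Le^{\eta L}.
\]
\end{lemma}
\begin{proof}
By the hypothesis and reflection symmetry, there are $y_0,n_0\geq1$ with $p(-y_0,n_0)\geq e^{-\eta y_0/(4v)}$. Put
\[
j=\lceil4vL/y_0\rceil,\qquad w'=w-jy_0\leq0,\qquad n'=jn_0\leq C_\eta L.
\]
Let $A\subset W_w$ be the event that $(w,0)\Rightarrow(w',n')$ and that $(w',n')$ starts an infinite $1$-path inside $(-\infty,0]$. The FKG inequality gives
\[
\pr(A)\geq\theta\,p(-y_0,n_0)^j\geq c_\eta e^{-\eta L}.
\]

Let $N=n'+ML$, with $M\geq1$ an integer. Let $A_N\in\F_N$ be the event that $(w,0)\Rightarrow_N(w',n')$ and that a $1$-path inside $(-\infty,0]$ joins $(w',n')$ to time $N$. By Lemma \ref{classic}(b), \eqref{speed} and \eqref{rho},
\[
\pr(A\triangle A_N)\leq CN^2e^{-cML}.
\]
As $K\le L$, we can fix $M=M(\eta)$ so that $(1+e^K)\pr(A\triangle A_N)\leq\pr(A)/2$.

Consider the event $F=\{\pr(W_w^c\mid\F_N)\leq e^{-K}\}$, where the conditional probability is obtained by integrating out the marks after time $N$. It is increasing and depends only on the marks at times in $[0,N]$. Markov's inequality gives
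\[
\pr(A_N\setminus F)\leq e^K\pr(A_N\setminus W_w)\leq e^K\pr(A_N\setminus A).
\]
Therefore $\pr(F)\geq\pr(A)/2$.

Let $F_m$ be the translate of $F$ by $m$ units of time. The event $\{(x,0)\Rightarrow_{m+L}(w,m)\}$ belongs to $\F_{m+N}$, and together with the translate of $W_w$ it implies $W_x$. So, together with $F_m$, it implies $\sigma\leq m+N$. The FKG inequality, applied conditionally on $\F_m$, now gives
\[
\pr(m<\sigma\leq m+N)\geq\pr(F)\,\pr\big(\sigma>m;\ (x,0)\Rightarrow_{m+L}(w,m)\big).
\]
The sum over $m$ of the left-hand side is at most $N\le C_\eta L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $L_y=K+|y|$, and define events $E(y,n)$ as follows.
\begin{itemize}
\item For $y\leq0$: the point $(y,n)$ starts an infinite $1$-path, but none inside $(-\infty,K]$.
\item For $y>0$: some point of $G(y,n)$ starts an infinite $2$-path, but none inside $(-K,\infty)$.
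\end{itemize}
Then $\pr(E(y,n))\leq Ce^{-cL_y}$. For $y\leq0$ this is Lemma \ref{classic}(c). For $y>0$, either an influence path from $(y,n)$ moves more than $L_y/2$ in unit time, or some $(w,n+1)$ with $|w-y|\leq L_y/2$ starts an infinite $2$-path but none inside $(-K,\infty)$. So \eqref{speed} and Lemma \ref{classic}(c) apply.

Suppose that $B_{x,K}$ occurs, and let $\gamma$ be a path as in (i). By Lemma \ref{infinite}, almost surely $\gamma$ is not free. Let $n_*$ be the largest integer such that $\gamma$ is free on $[0,n_*)$. Then $E(\gamma(n_*),n_*)$ occurs, by (ii) if $\gamma(n_*)\le 0$ and by (i) otherwise. If \eqref{decay} holds, Lemma \ref{sub} gives
\[
\pr(B_{x,K})\leq\sum_{y,n}\min\{p(y-x,n),Ce^{-cK}\}\leq Ce^{-cK/2},
\]
and we are done.

Suppose now that \eqref{decay} fails. Let $E'(y,n)$ be the union of $E(y,n)$, the event $\{\rho(y,n)>L_y/(4v)\}$, and the event that some $1$-path from $(y,n)$ is farther than $L_y/2+vt$ from $y$ at some time $n+t$. This union is independent of $\F_n$, and $\pr(E'(y,n))\leq Ce^{-c_0L_y}$ for some $c_0\in(0,1)$.

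Let $n\leq n_*$ be the first integer at which $E'(\gamma(n),n)$ occurs, and write $y=\gamma(n)$ and $L=L_y$. For $m<n$, minimality gives
\[
L_{\gamma(m)}\leq L+|\gamma(m)-y|\leq L+L_{\gamma(m)}/2+v(n-m).
\]
If $0\le m\leq n-L$, it follows that $L_{\gamma(m)}\leq4v(n-m)$. By minimality again, $m+\rho(\gamma(m),m)\leq n$. Thus either $n<L$, or
\[
(x,0)\Rightarrow_n(w,n-L)\quad\text{for some }|w|\leq4vL.
\]
The last event and $\{\sigma>n-L\}$ belong to $\F_n$, so they are independent of $E'(y,n)$. We use \eqref{sigma} on $\{\sigma<\infty\}$, and we sum over $y$, $n$ and $w$ on $\{\sigma=\infty\}$. Lemma \ref{visits} gives
\[
\pr(B_{x,K})\leq e^{-K}+\sum_yCe^{-c_0L_y}\Big(L_y+(8vL_y+1)\,C_\eta L_ye^{\eta L_y}\Big).
\]
Taking $\eta=c_0/2$ completes the proof.
\end{proof}

\section{Convergence results}\label{conv}
In this section both types are supercritical. We first construct two extremal stationary trajectories, in any dimension. We then prove that they coincide when $d=1$.

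\subsection{Existence of the invariant measure $\nu$}
Let $\xi^i_t$ be the set of sites $x$ such that an $i$-path from time $-\infty$ reaches $(x,t)$. Define $\Xi^{i,a}_t$ in the same way, with paths inside $H_i^a$. The configuration $i\mathbf 1_{\xi^i_t}$ has law $\mu_i$. We call a configuration $\zeta$ \emph{admissible} at time $t$, for the boundary $a$, if
\begin{equation}\label{adm}
\Xi^{i,a}_t\subset\{x:\zeta(x)=i\}\subset\xi^i_t,\qquad i=1,2.
\end{equation}
This is a condition on each site separately. By (P1) and (P2), it is preserved by $\Phi^a$.

The lowest admissible configuration $\underline\alpha^a_t$ has type $1$ on $\Xi^{1,a}_t$ and type $2$ on $\xi^2_t\setminus\Xi^{1,a}_t$. The highest one, $\overline\alpha^a_t$, has type $2$ on $\Xi^{2,a}_t$ and type $1$ on $\xi^1_t\setminus\Xi^{2,a}_t$. Both are non-decreasing in $a$. By \eqref{mono}, the monotone limits
\begin{equation}\label{limits}
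\lo^a_t=\lim_{s\to-\infty}\Phi^a_{s,t}(\underline\alpha^a_s),\qquad \up^a_t=\lim_{s\to-\infty}\Phi^a_{s,t}(\overline\alpha^a_s)
\end{equation}
exist, are non-decreasing in $a$, and satisfy $\lo^a_t\preceq\up^a_t$. They are admissible trajectories of $\Phi^a$, stationary in time and adapted to $(\F_t)$. Their laws are therefore invariant.

We define $\nu$ as the law of $\lo_0$. The events $\{\Xi^i_t\neq\emptyset\}$ decrease with $t$ and all have the same positive probability. By ergodicity of the time shift, this probability is one. So both types are almost surely present under $\nu$.

The next proposition is not needed for the theorems. It is a simple instance of the survival of bushes studied in \cite{DS}, and it shows that the tightness in \cite[Proposition 4.1]{PM2} does not extend to general parameters.

\begin{proposition}\label{nontight}
Let $d=1$. Fix $\lambda_1$, $\delta_1$ and supercritical parameters for type $2$. If $R_1$ is large enough, then $\inf_{x\in\Z}\nu(\zeta(x)=1)>0$.
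\end{proposition}
\begin{proof}
By (P2) and time reversal, $\nu(\zeta(x)=1)\geq\pr(W_x)$. In view of \eqref{Wlower}, it suffices to show that $f(\infty)>0$.

Call $(y,n)$ \emph{safe} if $y$ has no $1$-death during $[n,n+2]$, sends no $2$-arrow during $[n,n+3]$, and has a $2$-death during $(n+2,n+3)$. Then $\{y\}\times[n,n+2]$ is free. These events are independent for distinct $y$, and their probability $p_0>0$ does not depend on $R_1$.

Split $\Z$ into consecutive intervals $I_j$ of $\ell=\lfloor R_1/2\rfloor$ sites. Call $(j,n)$ \emph{good} if two conditions hold. Each of $I_{j-1}$ and $I_{j+1}$ contains at least $p_0\ell/2$ sites that are safe at time $n+1$. Moreover, during $[n+1,n+2]$, every site of $I_j$ sends a $1$-arrow to such a site in each of these two intervals. The range of dependence of these events is bounded uniformly in $R_1$, and their probability is at least $1-C\ell e^{-c\ell}$, with constants not depending on $R_1$. For large $R_1$, good sites percolate \cite{D84,LSS}, and an infinite oriented path of good sites yields an infinite free path.
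\end{proof}

\subsection{Proof of Theorem \ref{T1}}
In this subsection $d=1$. Let $D_t=\{x:\lo_t(x)\neq\up_t(x)\}$.

\begin{lemma}\label{shift}
For all $a,x\in\Z$ and $K\geq1$, we have $\pr\big(\up^a_0(x)\succ\lo^{a+2K}_0(x)\big)\leq Ce^{-cK}$.
\end{lemma}
\begin{proof}
By translation invariance we may take $a=-K$. The event is contained in
\[
\{\up_0^{-K}(x)=1\neq\lo_0^K(x)\}\cup\{\lo^K_0(x)=2\neq\up_0^{-K}(x)\}.
\]
Exchanging the types and reflecting space by $x\mapsto1-x$ turns the second event into one of the first kind. So it is enough to bound the first.

If $\up_0^{-K}(x)=1$, then (P1) gives a $1$-path from time $-\infty$ to $(x,0)$ that avoids $\Xi^{2,-K}$. If $\lo^K_0(x)\neq1$, then by (P2) and \eqref{adm} no $1$-path avoiding $\xi^2$ leads from $\Xi^{1,K}$ to $(x,0)$. After time reversal, these are conditions (i) and (ii) of Proposition \ref{key}.
\end{proof}

\begin{lemma}\label{log}
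As $X\to\infty$, we have $\E\big|D_0\cap[-X,X]\big|=o(\log X)$.
\end{lemma}
\begin{proof}
We fix the site and move the boundary. Put $\underline u(a)=\lo^a_0(0)$ and $\overline u(a)=\up^a_0(0)$. These are non-decreasing functions from $\Z$ to the chain $2\prec0\prec1$, and $\underline u\preceq\overline u$. Let $Y$ be the number of $a\in\Z$ at which they differ, and let $Y_X$ be the number of such $a$ in $[-X,X]$. Translation invariance gives $\E|D_0\cap[-X,X]|=\E Y_X$.

If $\underline u(a)\neq\overline u(a)$, then $\underline u(a)\prec\underline u(a+2K)$ or $\overline u(a)\succ\underline u(a+2K)$. The first alternative holds for at most $4K$ values of $a$, because $\underline u$ has at most two jumps. By Lemma \ref{shift},
\[
\E Y_X\leq\E\min\{Y,4K\}+(2X+1)Ce^{-cK}.
\]
Take $K=\lceil2c^{-1}\log X\rceil$, so that the last term tends to zero. In particular, $\E Y_X=O(\log X)$.

Both functions are constant near $+\infty$ and near $-\infty$. So $Y=\infty$ implies $\liminf_X Y_X/X\geq1$, and Fatou's lemma shows that $Y<\infty$ almost surely. Dominated convergence now gives $\E\min\{Y,4K\}=o(K)$, which proves the lemma.
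\end{proof}

\begin{proposition}\label{unique}
For every $t$, we have $\lo_t=\up_t$ almost surely.
\end{proposition}
\begin{proof}
Fix $x$. For a large integer $T$, put $X=3vT$ and $A_n=D_n\cap[-X,X]$. Call $n\in\{0,\dots,T-1\}$ \emph{light} if $q^{|A_n|}\geq T^{-1/2}$. By stationarity, Lemma \ref{log} and Markov's inequality, the expected number of times that are not light is $o(T)$. So there are at least $T/2$ light times, with probability tending to one.

The set $A_n$ is $\F_n$-measurable. At a light time, it is cleared during $(n,n+1]$ with conditional probability at least $T^{-1/2}$. Hence the probability that no $A_n$ with $0\le n<T$ is cleared in this way is at most
\[
o(1)+(1-T^{-1/2})^{T/2}=o(1).
\]

If $x\in D_T$, then (P3) gives an influence path $\gamma$ with $\gamma(T)=x$ and $\gamma(t)\in D_t$ for $0\leq t\leq T$. By the time reversal of \eqref{speed}, all influence paths from time $0$ to $(x,T)$ stay in $[-X,X]$, with probability tending to one. Suppose that this happens and that some $A_n$ is cleared. Then $\gamma$ is constant on $[n,n+1]$, and its site is empty in both trajectories at time $n+1$. This is a contradiction. Thus $\pr(x\in D_T)\to0$. By stationarity, this probability does not depend on $T$.
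\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For any initial configuration and any parameters, (P1) and time reversal give
\begin{equation}\label{upper}
\pr(\zeta_t(y)=i;\ y\notin\xi_t^i)\leq\pr(t<T^y<\infty)\longrightarrow0 .
\end{equation}
For $\zeta_t=\zeta^{\mathbf 1,\mathbf 2}_t$, property (P2) also gives $\Xi^i_t\subset\{\zeta_t=i\}$. So $\zeta_t$ satisfies \eqref{adm} at each fixed site with probability tending to one.

Fix $x$ and $M>0$. The value $\zeta_t(x)$ depends on $\zeta_{t-M}$ only through a finite random set of sites, whose law does not depend on $t$. With probability tending to one, $\zeta_{t-M}$ agrees on this set with an admissible configuration. By \eqref{mono} and stationarity,
\[
\limsup_{t\to\infty}\pr\big(\zeta_t(x)\neq\lo_t(x)\big)\leq\pr\big(\Phi_{-M,0}(\underline\alpha_{-M})(x)\neq\Phi_{-M,0}(\overline\alpha_{-M})(x)\big).
\]
The right-hand side tends to zero as $M\to\infty$, by \eqref{limits} and Proposition \ref{unique}. Since $\lo_t$ has law $\nu$, the theorem follows.
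\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec2}
For each set $S$ of supercritical types, define a stationary trajectory $\zeta^S$ by
\[
\zeta^\emptyset_t\equiv0,\qquad\zeta^{\{i\}}_t=i\mathbf 1_{\xi^i_t},\qquad\zeta^{\{1,2\}}_t=\lo_t .
\]
The corresponding laws are $\delta_\emptyset$, $\mu_i$ and $\nu$. Call a configuration \emph{$S$-admissible} at time $t$ if it satisfies \eqref{adm}, with $a=0$, for each $i\in S$, and contains no type outside $S$. This is again a condition on each site, and $\zeta^S_t$ satisfies it.

\begin{lemma}\label{local}
For every initial configuration and every site $y$, the probability that $\zeta_t$ is $\cS$-admissible at the site $y$ and time $t$ tends to one.
\end{lemma}
\begin{proof}
The upper inclusions in \eqref{adm} follow from \eqref{upper}. If type $i$ is not supercritical, then $\xi^i_t=\emptyset$ almost surely, so \eqref{upper} also gives $\pr(\zeta_t(y)=i)\to0$.

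Let type $i$ be supercritical. For $x\in H_i$ and rational $s\geq0$, let $\Omega_{x,s}$ be the event that $\zeta_s(x)=i$ and that $(x,s)$ starts an infinite $i$-path inside $H_i$. Let $\Omega_i$ be the union of these events. By (P2), $\Omega_i\subset\{i\in\cS\}$. By Lemma \ref{classic}(a), $\pr(\Omega_i\mid\F_s)\geq\theta$ whenever type $i$ is present in $H_i$ at the rational time $s$. L\'evy's zero-one law and right-continuity show that $\Omega_i=\{i\in\cS\}$ almost surely.

By (P2) and Lemma \ref{classic}(d),
\[
\pr(\Omega_{x,s};\ y\in\Xi^i_t;\ \zeta_t(y)\neq i)\longrightarrow0 .
\]
The same then holds with the countable union $\Omega_i$ in place of $\Omega_{x,s}$. This gives the lower inclusion for $i\in\cS$.

Finally, a particle of type $i$ at $y$ has a descendant in $H_i$ one unit of time later with probability at least $c(y)>0$, whatever the configuration. To see this, fix a nearest-neighbor route from $y$ to $H_i$. Forbid $i$-deaths on it and arrows of the other type into it, kill the other type there, and then place successive $i$-arrows along it. By L\'evy's law again, almost surely on $\Omega_i^c$ we have $\zeta_t(y)\neq i$ for all large $t$.
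\end{proof}

\begin{lemma}\label{forget}
Fix $x$ and a set $S$ of supercritical types. With probability tending to one as $M\to\infty$, every $\zeta$ that is $S$-admissible at time $-M$ satisfies $\Phi_{-M,0}(\zeta)(x)=\zeta^S_0(x)$.
\end{lemma}
\begin{proof}
The case $S=\emptyset$ is trivial. The case $S=\{1,2\}$ follows from \eqref{limits} and Proposition \ref{unique}.

Let $S=\{i\}$. The evolution is then a classic contact process, started between $\Xi^i_{-M}$ and $\xi^i_{-M}$. After time reversal, it suffices to show that almost surely on $\{T^x=\infty\}$ some infinite $i$-path from $(x,0)$ eventually stays in $H_i$.

From any site $y$, such a path exists with probability at least $\theta^2$. For $y\in H_i$ this follows from Lemma \ref{classic}(a). For $y\notin H_i$, apply Lemma \ref{classic}(a),(d) in a half-space containing $y$ and a site of $H_i$. That site is reached with probability at least $\theta$, and we can apply (a) again from there. L\'evy's zero-one law completes the proof.
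\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $x$ and $M$. By Lemma \ref{local}, with probability tending to one, $\zeta_{t-M}$ agrees with an $\cS$-admissible configuration on the finite set of sites that can influence $(x,t)$. Letting first $t$ and then $M$ tend to infinity, Lemma \ref{forget} and stationarity give
\[
\pr\big(\cS=S;\ \zeta_t(x)\neq\zeta^S_t(x)\big)\longrightarrow0\qquad\text{for each }S.
\]
The time shift of the Harris constructions is mixing. Hence, for every cylinder set $F$,
\[
\lim_{t\to\infty}\pr(\cS=S;\ \zeta_t\in F)=\lim_{t\to\infty}\pr(\cS=S;\ \zeta^S_t\in F)=\pr(\cS=S)\,\pr(\zeta^S_0\in F).
\]
Summing over $S$ proves the convergence.

Integrating the limit with respect to an invariant measure shows that this measure is a mixture of the laws of the $\zeta_0^S$. These laws are mutually singular, because $\zeta^S_0$ almost surely contains exactly the types in $S$. So they are precisely the extremal invariant measures.
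\end{proof}

\section{Proof of Theorem \ref{T3}}\label{sec3}
The proofs of Theorems \ref{T1} and \ref{T2} use the hypothesis $d=1$ only through Proposition \ref{unique}. So we need only show that $\lo_0=\up_0$ when $d\geq2$ and $\delta=\max\{\delta_1,\delta_2\}$ is small. We take $\delta\le\delta_0$, where $\delta_0$ is such that both types, with death rate $\delta_0$, are supercritical on $\Z$.

Suppose that $\lo_0(x)\neq\up_0(x)$. By (P3) and \eqref{adm}, there is an influence path from time $-\infty$ to $(x,0)$ that avoids $\Xi^1\cup\Xi^2$. Reverse time, and call the resulting path $\gamma$.

For $y\in H_i$, consider the points reached from $(y,m)$ by $i$-paths inside the line $y+\Z e_2\subset H_i$. Let $\tau(y,m)\geq1$ be the lifetime of this cluster, rounded up to an integer. Then $\tau(\gamma(m),m)<\infty$ for every integer $m\geq0$. Put
\[
m_0=0,\qquad m_{j+1}=m_j+\tau(\gamma(m_j),m_j).
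\]
The event $\{\tau(y,m)=k\}$ depends only on the marks at times in $[m,m+k]$. Summing over the values of $(\gamma(m_l),m_l)$ for $l\leq j$, we obtain $\pr(\lo_0(x)\neq\up_0(x))\leq h^j$ for every $j$, where
\[
h=\sup_y\sum_{k\geq1}\sum_{z\in\Z^d}\pr\big(\tau(y,0)=k;\ \text{an influence path joins }(y,0)\text{ to }(y+z,k)\big).
\]
The event $\{\tau(y,0)=k\}$ requires a death mark at $y$ by time $k$. With Lemma \ref{classic}(b) in dimension one and \eqref{speed}, this bounds each term by
\[
\min\big\{k\delta,\ Ce^{-ck},\ Ce^{-c(\|z\|-vk)}\big\},
\]
with constants that are uniform in $\delta\leq\delta_0$. By dominated convergence, $h\to0$ as $\delta\to0$. Choosing $\delta_*\le\delta_0$ so that $h<1$ for $\delta\le\delta_*$ completes the proof.\qed

\end{document}
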